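\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\De}{\Delta}
\newcommand{\bDe}{\bar\Delta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\ze}{\zeta}
\newcommand{\bd}{\mathbf d}

\begin{document}
\title{Quantum Quasi-shuffle Products and the Antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Braided Hopf algebra, quasi-shuffle product, quantum shuffle product, antipode, quantum quasi-symmetric functions}
\subjclass[2020]{Primary 16T05, 16T30; Secondary 05E05}

\begin{abstract}
In characteristic zero, Hoffman's exponential identifies the quasi-shuffle Hopf algebra of a commutative algebra with the shuffle Hopf algebra. We determine when this remains true for a noncommutative algebra and a nontrivial braiding. If the full twists of the braiding are semisimple, as they are for every diagonal braiding, then the quantum quasi-shuffle and quantum shuffle Hopf algebras are isomorphic if and only if the antipode of the former is semisimple. The isomorphism is given by Hoffman's formula, with the factorials replaced by quantum symmetrizers and a limit taken. This settles every value of $q$ in Hoffman's $q$-deformation: at a root of unity, an isomorphism exists exactly when the antipode has finite order. Moreover, one isomorphism over the field of rational functions in $q$ specializes at every value where any isomorphism exists. For commutative algebras we express the criterion as the vanishing of certain products, and we show that the relations of the Nichols algebra do not suffice.
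\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a field of characteristic zero and $V$ a positively graded associative $k$-algebra, with product written $[a,b]$. Give the tensor space $\A=\bigoplus_{n\ge0}V^{\otimes n}$ the deconcatenation coproduct $\De$. For $q\in k$, the rule
\begin{equation}\label{qrule}
au*_qbv=a(u*_qbv)+q^{|au||b|}b(au*_qv)+q^{|u||b|}[a,b](u*_qv)
\end{equation}
defines an associative product on $\A$. Without its last term, it defines the $q$-shuffle product $\sh_q$. Write $\ell(w)$ for the length of a word $w$ and $[w]$ for the product of its letters in $V$. The main theorem of Hoffman \cite[Theorems 2.5 and 3.3]{Ho}, found in another form by Newman and Radford \cite{NR}, concerns $q=1$ and commutative $V$. It says that the sum over factorizations into nonempty words
\begin{equation}\label{exp}
\exp(w)=\sum_{w=w_1\cdots w_l}h(w_1)\cdots h(w_l),
\end{equation}
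with $h(w)=[w]/\ell(w)!$, is an isomorphism of $(\A,\sh_1,\De)$ onto $(\A,*_1,\De)$.

This theorem has been extended to other deformations of the shuffle product \cite{FPT,HI} and to all commutative cofree connected Hopf algebras \cite{FP}. Kuhn \cite{K} found its counterpart over perfect fields of positive characteristic. In all these results the product is commutative or graded-commutative. At the other extreme, if $q$ is not a root of unity, then $(\A,\sh_q)$ and $(\A,*_q)$ are isomorphic because both are free \cite{DKKT,TU}, \cite[Theorem 5.4]{Ho}. Aguiar and Mahajan \cite[Chapter 14]{AM} give versions of both cases for hyperplane arrangements. Jian, Rosso and Zhang \cite{JR,JRZ} generalized \eqref{qrule} to a product $*$ attached to any algebra with a compatible braiding; it reduces to Rosso's quantum shuffle product $\sh$ \cite{R} when the product of $V$ is zero. We know of no earlier criterion for $*$ and $\sh$ to be isomorphic in this generality, or even for \eqref{qrule} at a general root of unity. The purpose of this paper is to give one.

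We assume that the full twists of the braiding are semisimple, but not that $V$ is commutative or graded. After preliminaries in \S2, we prove in \S3 that \emph{$(\A,*,\De)$ is isomorphic to $(\A,\sh,\De)$ if and only if its antipode is semisimple} (Theorem \ref{main}). The isomorphism is then \eqref{exp} with
\[
h(w)=\lim_{t\to1}\,[\Omega_t^{-1}w],
\]
where $\Omega_t$ is the quantum symmetrizer of $t$ times the braiding. The limit exists precisely when there is an isomorphism, and in Hoffman's case it is $[w]/\ell(w)!$. The hypothesis on the twists is automatic when the antipode is semisimple, and it is necessary for the converse. In \S4 we show that, in the locally finite graded case, an isomorphism of graded algebras already forces one of Hopf algebras.

In \S5 we return to \eqref{qrule}. There is a unique isomorphism $\exp_q$ over $k(q)$ that fixes $V$, and its poles are exactly the values of $q$ at which no isomorphism exists (Theorem \ref{family}). For commutative $V$ it is regular at $q=1$, so the commutative and the generic case belong to one family. We also answer the question that ends \cite[\S5]{Ho} (Proposition \ref{question}). In \S6 we show that for commutative $V$ and each root of unity, the criterion is a finite list of vanishing conditions. We determine this list for orders up to 5; we have no closed description of it for general order. Examples are given in \S7.

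\section{The algebra structure}
A braiding on a vector space $V$ is an invertible operator $\si$ on $V\otimes V$ with $\si_1\si_2\si_1=\si_2\si_1\si_2$, where $\si_i$ acts in positions $i$ and $i+1$. For a permutation $\pi$, let $\si_\pi$ be the product of the $\si_i$ along a reduced expression of $\pi$. Throughout, $V$ is a \emph{braided algebra}: it has a braiding and an associative product $m(a\otimes b)=[a,b]$, not necessarily unital, such that
\[
\si(m\otimes1)=(1\otimes m)\si_1\si_2,\qquad \si(1\otimes m)=(m\otimes1)\si_2\si_1 .
\]
Pure tensors in $\A$ are called words. Let $\A^+$ be the span of the nonempty words, and $\A_{<n}$ the span of the words of length less than $n$. Let $\ep$ and $p$ be the projections of $\A$ onto $k$ and $V$. For $x\in\A^+$ put $\bDe x=\De x-x\otimes1-1\otimes x$.

Moving one word past another by means of $\si$ defines a braiding $\beta$ on $\A$. Call $f:V^{\otimes i}\to V^{\otimes j}$ \emph{compatible} if
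\[
\beta(f\otimes1_V)=(1_V\otimes f)\beta\quad\text{and}\quad\beta(1_V\otimes f)=(f\otimes1_V)\beta,
\]
and call a map on $\A$ compatible if its components are. The maps $m$ and $\si$ are compatible. So are linear combinations, composites, tensor products and inverses of compatible maps.

We use two facts from \cite[\S4]{JR}. First, $\A$ is cofree. That is, if $C$ is a connected coalgebra and $f:C\to V$ is linear with $f(1)=0$, there is a unique coalgebra map $\hat f:C\to\A$ with $p\hat f=f$. Its component of length $l\ge1$ is $f^{\otimes l}\De^{(l-1)}$, where $\De^{(l-1)}$ is the iterated coproduct. Second, $\A\otimes\A$ is a connected coalgebra under $(1\otimes\beta\otimes1)(\De\otimes\De)$, and the coalgebra map $*:\A\otimes\A\to\A$ determined by
\begin{equation}\label{star}
p(u*v)=p(u)\ep(v)+\ep(u)p(v)+[p(u),p(v)]
\end{equation}
makes $(\A,*,\De)$ a braided Hopf algebra with braiding $\beta$.

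For $m=0$ this product is the quantum shuffle product $\sh$. In general, $u\sh v$ is the component of $u*v$ of length $\ell(u)+\ell(v)$, and the other components are shorter. The quantum symmetrizer is
\[
\Omega(a_1\cdots a_n)=a_1\sh\cdots\sh a_n=\sum_\pi\si_\pi(a_1\cdots a_n).
\]

The next lemma is a braided and truncated form of the method of \cite{NR}.

\begin{lemma}\label{lift}
Let $h:\A\to V$ be compatible, with $h(1)=0$ and $h|_V=1$. Then $E=\hat h$ is a coalgebra automorphism of $\A$ that changes each word only by shorter words. Suppose that $h(u\sh v)=[h(u),h(v)]$ for nonempty words $u,v$ of total length less than $n$. Then for nonempty words of total length at most $n$,
\[
E(u)*E(v)-E(u\sh v)=[h(u),h(v)]-h(u\sh v).
\]
\end{lemma}

\begin{proof}
The first claim holds because $E(w)$ is the sum \eqref{exp}. Since $E$ is compatible, $E\otimes E$ commutes with $\beta$. Hence $*\circ(E\otimes E)$ and $E\circ{\sh}$ are coalgebra maps $\A\otimes\A\to\A$. Their projections to $V$ agree in total length less than $n$. On an element of total length at most $n$, their components of length $l\ge2$ involve only these values of the projections. So the two maps differ there by the difference of their projections, which is given by \eqref{star}.
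\end{proof}

We shall need to deform the braiding. A \emph{weighting} of $V$ is a decomposition $V=\bigoplus_{d\ge1}V_d$ with $\si(V_c\otimes V_d)\subset V_d\otimes V_c$. No relation to $m$ is required, so the trivial weighting $V=V_1$ is always available. Given a weighting, multiply $\si$ by $t^{cd}$ on $V_c\otimes V_d$. This gives a braiding over $k(t)$, whose shuffle product and symmetrizer we denote by $\sh_t$ and $\Omega_t$. They are polynomial in $t$, they specialize to $\sh$ and $\Omega$ at $t=1$, and $\Omega_0=1$. The projections onto the $V_d$ are compatible, so $\Omega_t$ is compatible with the original braiding. For $\bd=(d_1,\dots,d_n)$ put
\[
V_\bd=V_{d_1}\otimes\cdots\otimes V_{d_n},\qquad e(\bd)=\sum_{i<j}d_id_j .
\]

\section{The Hopf algebra structure}
Let $\tau$ be the half twist, which acts on $V^{\otimes n}$ as $\si_\pi$ for the longest permutation $\pi$. The full twist $\theta=\tau^2$ preserves each $V_\bd$. The following formula extends \cite[Theorem 3.2]{Ho}; for quantum quasi-symmetric functions it appears in \cite{Z}.

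\begin{proposition}\label{antipode}
The antipode of $(\A,*,\De)$ is given on nonempty words by
\[
S(w)=(-1)^{\ell(w)}\sum_{w=w_1\cdots w_l}\tau([w_1]\cdots[w_l]).
\]
\end{proposition}

\begin{proof}
By \eqref{star}, $\ep+p$ is an algebra map from $\A$ to the unital algebra $k\oplus V$. Thus $(\ep+p)S$ is its convolution inverse, which gives $pS(w)=(-1)^{\ell(w)}[w]$. The antipode of a braided Hopf algebra commutes with the braiding and satisfies $\De S=\beta(S\otimes S)\De$ (see \cite{T}). So $\De^{(l-1)}S$ is $S^{\otimes l}\De^{(l-1)}$ followed by the half twist of $\beta$ on $\A^{\otimes l}$. Applying $p^{\otimes l}$, we find that the component of length $l$ of $S$ is $\tau(pS)^{\otimes l}\De^{(l-1)}$.
\end{proof}

In particular $S$ is invertible, $S=-1$ on $V$, and $S^2$ agrees with $\theta$ up to shorter words. The antipode $S_t$ of $\sh_t$ satisfies
\begin{equation}\label{St}
S_t=(-1)^nt^{e(\bd)}\tau,\qquad S_t^2=t^{2e(\bd)}\theta\qquad\text{on }V_\bd\subset V^{\otimes n}.
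\end{equation}
On $\A^+$, the defining property of the antipode reads
\begin{equation}\label{def}
1+S=-{*}\circ(S\otimes1)\bDe .
\end{equation}
Composing with $1-S$ gives
\begin{equation}\label{dec}
1-S^2={*}\circ\partial,\qquad\text{where }\partial=-(S\otimes1)\bDe(1-S):\A^+\to\A^+\otimes\A^+ .
\end{equation}
The same identities hold for $\sh_t$. We write $\partial_t$ for the corresponding map, which is polynomial in $t$ and preserves total length.

Call an operator $\phi$ \emph{semisimple} if every vector is killed by a squarefree polynomial in $\phi$. The space is then the direct sum of the kernel and the image of $1-\phi$. Semisimplicity passes to powers, invariant subspaces and quotients. In characteristic zero, an invertible operator is semisimple if its square is.

\begin{lemma}\label{generic}
If $\theta$ is semisimple, then $\Omega_t$ is invertible on $\A\otimes k(t)$. The map defined by $H_t(1)=0$ and $H_t(x)=[\Omega_t^{-1}x]$ for $x\in\A^+$ satisfies $H_t(u\sh_tv)=[H_t(u),H_t(v)]$ for $u,v\in\A^+$, and
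\begin{equation}\label{rec}
H_t\circ(1-t^{2e(\bd)}\theta)=m(H_t\otimes H_t)\partial_t\qquad\text{on }V_\bd .
\end{equation}
\end{lemma}

\begin{proof}
If $\bd$ has length at least 2, then $e(\bd)>0$. So $1-t^{2e(\bd)}\theta$ is invertible over $k(t)$ on each finite-dimensional $\theta$-stable subspace of $V_\bd$. By \eqref{St} and \eqref{dec}, every word of length at least 2 is therefore a sum of $\sh_t$-products of shorter elements. Hence $V$ generates, and $\Omega_t$ is surjective. A nonzero element of its kernel could be scaled to a polynomial in $t$ with nonzero constant term, contradicting $\Omega_0=1$.

Thus $\Omega_t$ is an isomorphism from concatenation to $\sh_t$. As $[uv]=[[u],[v]]$, the map $H_t$ is multiplicative. Applying it to \eqref{dec} gives \eqref{rec}.
\end{proof}

Recursions for the inverse of a symmetrizer that use the longest permutation go back to \cite{BS,MS}. The main step of our argument is to identify the residue in \eqref{rec} with a value of $1-S^2$, where $S$ is the antipode of the undeformed product $*$. In this section, ``regular'' means without a pole at $t=1$.

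\begin{lemma}\label{key}
Suppose $\theta$ is semisimple, $n\ge2$, and $H_t$ is regular on $\A_{<n}$. Let $x\in V_\bd\subset V^{\otimes n}$.
\begin{enumerate}
\item[(i)] If $x\in(1-\theta)V_\bd$, then $H_t(x)$ is regular.
\item[(ii)] If $\theta x=x$, there is $y\in x+\A_{<n}$ such that $\rho=(1-S^2)y$ lies in $V$, and $H_t(x)$ is regular if and only if $\rho=0$.
\item[(iii)] If $S^2$ fixes some $y'\in x+\A_{<n}$, then $H_t(x)$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
By hypothesis the right side of \eqref{rec} is regular on $V_\bd$. In case (i), $x$ lies in a finite-dimensional $\theta$-stable subspace on which $1-\theta$ is invertible. Then $(1-t^{2e(\bd)}\theta)^{-1}x$ is regular, and hence so is $H_t(x)$.

For (ii), let $h$ be $H_1$ on $\A_{<n}$ and zero on words of length at least $n$. It satisfies the hypotheses of Lemma \ref{lift}; put $E=\hat h$. Define $r$ to be zero on $\A_{<n}$, and
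\[
r=-m(h\otimes h)(S_1\otimes1)\bDe\qquad\text{on }V^{\otimes n}.
\]
We claim that
\begin{equation}\label{defect}
SE(z)=ES_1(z)+r(z)
\end{equation}
for all $z$ of length at most $n$. This is clear for $z=1$. For nonempty $z$ we use, in turn, \eqref{def}, induction on the length, and Lemma \ref{lift} together with \eqref{def} for $\sh$:
\begin{align*}
(1+S)E(z)&=-{*}\circ(SE\otimes E)\bDe z\\
&=-{*}\circ(E\otimes E)(S_1\otimes1)\bDe z\\
&=E(1+S_1)(z)+r(z).
\end{align*}
This proves \eqref{defect}. Since $r$ takes values in $V$, where $S=-1$, two applications of \eqref{defect} give
\[
S^2E(x)=E(\theta x)+r(S_1x)-r(x).
\]
So for $y=E(x)$ we have
\[
\rho=(1-S^2)y=r\bigl((1-S_1)x\bigr)=m(h\otimes h)\partial_1x\in V .
\]
By \eqref{rec}, this is the value of $(1-t^{2e(\bd)})H_t(x)$ at $t=1$. In characteristic zero, $1-t^{2e(\bd)}$ has a simple zero there, and (ii) follows.

In case (iii), the components of length $n$ show that $\theta x=x$. With the notation of (ii), $\rho=(1-S^2)(y-y')$ lies in both the image and the kernel of $1-S^2$ on $\A_{<n}$. By \eqref{defect}, $S^2$ is conjugate on $\A_{<n}$ to the semisimple operator $\theta$. Hence $\rho=0$.
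\end{proof}

By an isomorphism of Hopf algebras we mean a linear bijection that preserves the algebra and coalgebra structures. The one we construct also commutes with $\beta$. Condition (c) below is modelled on the comparison of primitives with indecomposables in \cite{MM}.

\begin{theorem}\label{main}
Let $V$ be a braided algebra whose full twist $\theta$ is semisimple, and fix any weighting of $V$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(\A,*,\De)$ is isomorphic to $(\A,\sh,\De)$.
\item[(b)] The antipode $S$ of $(\A,*,\De)$ is semisimple.
\item[(c)] $V\cap(\A^+*\A^+)=0$.
\item[(d)] $H_t(w)=[\Omega_t^{-1}w]$ is regular at $t=1$ for every nonempty word $w$.
\end{enumerate}
When they hold, formula \eqref{exp} with $h=H_1$ defines an isomorphism $\exp$ of $(\A,\sh,\De)$ onto $(\A,*,\De)$.
\end{theorem}

\begin{proof}
An isomorphism preserves the antipode, the ideal $\A^+$, and the space $V$ of primitives. The shuffle algebra satisfies (b) because $S_1^2=\theta$, and (c) because $\sh$ adds lengths. So (a) implies (b) and (c).

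Each of (b) and (c) implies that $V\cap(1-S^2)\A=0$. For (b) this is because $S^2$ fixes $V$, and for (c) it follows from \eqref{dec}. The element $\rho$ of Lemma \ref{key}(ii) is then always zero. Since $V_\bd$ is the sum of the kernel and the image of $1-\theta$, parts (i) and (ii) of that lemma give (d) by induction on length.

Finally, if (d) holds, then $h=H_1$ is compatible and multiplicative. By Lemma \ref{lift}, $\exp=\hat h$ is an isomorphism.
\end{proof}

\begin{corollary}\label{order}
Let $V$ be any braided algebra.
\begin{enumerate}
\item[(i)] If $S$ is semisimple, then $\exp$ is defined and is an isomorphism.
\item[(ii)] Suppose $\theta^N=1$ for some $N\ge1$. If $(\A,*,\De)\cong(\A,\sh,\De)$, then $S^{2N}=1$. Otherwise $S$ has infinite order.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), $S^2$ induces $\theta$ on $\A_{<n+1}/\A_{<n}$, so $\theta$ is semisimple and the theorem applies. For (ii), note that $S_1^{2N}=1$ and that an operator of finite order is semisimple.
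\end{proof}

The twist $\theta$ is semisimple for every diagonal braiding and every involutive one. If $\theta$ is not semisimple, the case $m=0$ shows that (a) does not imply (b).

\begin{remark}
The implication from (b) to (a) is not a consequence of cofreeness alone. Take the free algebra on primitives $a,b,c$ of degree 1 and an element $z$ of degree 3 with
\[
\bDe z=(ab-ba)\otimes c+(bc-cb)\otimes a+(ca-ac)\otimes b .
\]
Then $S(z)=-z+J$, where $J$ is the alternating sum of the permutations of $abc$, and $S(J)=J$. The graded dual is thus a cofree Hopf algebra with $S^2=1$. It is not commutative, so it is not a shuffle algebra.
\end{remark}

\section{Duality}
Suppose in this section that $V$ is positively graded, with finite-dimensional components, and that $m$ and $\si$ preserve total degree. The graded dual $\A^*$ is the free algebra on $V^*$, with the transpose of $*$ as its coproduct. The next result extends the description of the dual in \cite[\S4]{Ho}.

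\begin{theorem}\label{dual}
If $\theta$ is semisimple, the conditions of Theorem \ref{main} are also equivalent to each of the following.
\begin{enumerate}
\item[(e)] $(\A,*)$ and $(\A,\sh)$ are isomorphic as graded algebras.
\item[(f)] $\A^*$ is generated by its primitive elements.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $D=\A^+*\A^+$ and $D'=\A^+\sh\A^+$. For the trivial weighting, $\exp$ preserves degree, so (a) implies (e). Conversely, (e) implies that $D$ and $D'$ have the same dimension in each degree. The associated graded space of $D$ for the length filtration contains $D'\oplus(V\cap D)$. Hence $V\cap D=0$.

The primitives of $\A^*$ are the functionals that vanish on $k\oplus D$. They generate $\A^*$ if and only if they restrict onto $V^*$, that is, if and only if $V\cap D=0$.
\end{proof}

\section{$q$-deformation}
Now let $V$ be a positively graded associative algebra. A letter is a nonzero homogeneous element, and words are formed from letters. We write $e(w)$ for $e(\bd)$, where $\bd$ is the sequence of degrees of $w$. For $q\neq0$ the braiding $\si(a\otimes b)=q^{|a||b|}b\otimes a$ gives the product \eqref{qrule}, and
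\[
\tau(w)=q^{e(w)}\bar w,\qquad\theta(w)=q^{2e(w)}w,
\]
where $\bar w$ is the reverse of $w$. From now on $q$ is an indeterminate, and $\ze\in k$ is a value of it. Put $(n)_q=1+q+\dots+q^{n-1}$ and $(n)_q!=(1)_q\cdots(n)_q$.

\begin{theorem}\label{family}
Over $k(q)$ there is a unique isomorphism $\exp_q$ of $(\A,\sh_q,\De)$ onto $(\A,*_q,\De)$ that fixes $V$. It has the following properties.
\begin{enumerate}
\item[(i)] $(\A,*_\ze,\De)\cong(\A,\sh_\ze,\De)$ if and only if $\exp_q$ has no pole at $\ze$. In that case $\exp_\ze$ is an isomorphism.
\item[(ii)] Every pole $\ze\in k$ is a root of unity. If $\ze^N=1$, then $\ze$ is not a pole if and only if the antipode of $*_\ze$ satisfies $S^{2N}=1$.
\item[(iii)] There is no pole at $1$ if and only if $V$ is commutative. In that case $\exp_q$ is an isomorphism over the ring $\Lambda=k[q][(n)_q^{-1}:n\ge2]$.
\end{enumerate}
\end{theorem}

\begin{proof}
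Apply Lemma \ref{generic} to the ordinary flip, weighted by degree, with $q$ in place of $t$. It shows that $V$ generates $(\A,\sh_q)$, which gives uniqueness, and that $G_q(w)=[\Omega_q^{-1}w]$ is multiplicative. As $G_q$ preserves degree, it is compatible with the $q$-braiding. By Lemma \ref{lift} over $k(q)$, the map $\exp_q=\hat G_q$ is an isomorphism. It has the same poles as $G_q$. Being unitriangular, it specializes to an isomorphism wherever it has no pole.

Choose a homogeneous basis of $V$. Then $\Omega_q$ is a direct sum of finite matrices, each acting on the rearrangements of one word. Since $\Omega_0=1$, there is no pole at $0$. For $\ze\ne0$, the map $H_t$ attached to the $\ze$-braiding, weighted by degree, is $G_{\ze t}$. So (i) follows from Theorem \ref{main}.

If $\ze\neq0$ is not a root of unity, then $1-\theta$ is invertible in lengths at least 2. Lemma \ref{key}(i) then shows inductively that there is no pole. The rest of (ii) is Corollary \ref{order}.

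For $\ze=1$ we have $S^2(ab)=ab+[b,a]-[a,b]$, so commutativity is necessary. If $V$ is commutative, the trivial weighting gives $H_t(w)=[w]/(\ell(w))_t!$, which is regular. So an isomorphism exists, and (i) applies. The last claim follows by applying (ii) over the algebraic closure of $k$.
\end{proof}

Hoffman asked \cite[end of \S5]{Ho} whether, for every $\ze$, the algebra $(\A,*_\ze)$ has an ordinary (unbraided) Hopf algebra structure with the letters primitive. The cases he found are essentially the only ones.

\begin{proposition}\label{question}
Such a structure exists if and only if $\ze$ is not a root of unity, or $\ze^{|a|^2}=1$ for every letter $a$. In the latter case $*_\ze=*_1$.
\end{proposition}

\begin{proof}
If $\ze$ is not a root of unity, $\Omega_\ze$ is surjective by the argument of Lemma \ref{generic}, and so each of its finite blocks is bijective. Then $\exp_\ze\Omega_\ze$ identifies $(\A,*_\ze)$ with the free algebra on $V$, and we may declare $V$ primitive, as in \cite[Theorem 5.5]{Ho}.

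Let $\ze$ have order $N$. If $N$ divides $|a|^2$ and $|b|^2$, then it divides $|a||b|$. So the second condition gives $*_\ze=*_1$, and $\De$ is the required coproduct.

Otherwise some $\ze^{|a|^2}$ has order $r>1$. By the $q$-binomial theorem the $r$th power $a^{*r}$ is primitive for $\De$, and hence lies in $V$. It would therefore be primitive for the new coproduct. But that coproduct sends it to $\sum_j\binom rj a^{*j}\otimes a^{*(r-j)}$. The powers $a^{*j}$ with $j<r$ are linearly independent, since $a^{*j}$ has a nonzero component of length $j$. This is a contradiction.
\end{proof}

\section{Commutative operations at roots of unity}
We keep the notation of \S5, and assume as in \cite{Ho} that $V$ is commutative. Reversal commutes with $\Omega_q$, so $G_q(\bar w)=G_q(w)$. Applying $G_q$ to \eqref{def} for $\sh_q$, we find that $G_q(w)=g(\bd)[w]$ for a word with degree sequence $\bd$. Here $g(d_1)=1$, and for $n\ge2$
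\begin{equation}\label{grec}
\bigl(1+(-1)^nq^{e(\bd)}\bigr)g(\bd)=\sum_{i=1}^{n-1}(-1)^{i-1}q^{e(d_1,\dots,d_i)}\,g(d_1,\dots,d_i)\,g(d_{i+1},\dots,d_n).
\end{equation}
The $g(\bd)$ are row sums of inverse Varchenko matrices; for such sums with equal weights, and a related recursion, see \cite{KL}. The first cases are
\begin{equation}\label{small}
\begin{gathered}
g(d_1,d_2)=\frac1{1+q^{d_1d_2}},\\
g(d_1,d_2,d_3)=\frac{1-q^{d_2(d_1+d_3)}}{(1+q^{d_1d_2})(1+q^{d_2d_3})(1-q^{e(\bd)})}.
\end{gathered}
\end{equation}
At $q=1$ the second is $d_2(d_1+d_3)/(4e(\bd))$, which in general is not $1/6$. Thus the isomorphism that deforms with $q$ usually differs from Hoffman's.

Fix a root of unity $\ze\in k$ of order $N$. Call $V$ \emph{$\ze$-admissible} if $(\A,*_\ze,\De)\cong(\A,\sh_\ze,\De)$.

\begin{theorem}\label{finite}
The algebra $V$ is $\ze$-admissible if and only if $[w]=0$ for every word $w$ for which $g(\bd)$ has a pole at $\ze$. Moreover, there is a finite set of sequences of residues modulo $N$, depending only on $\ze$, such that $V$ is $\ze$-admissible if and only if $[w]=0$ whenever the degrees of $w$ reduce to one of them.
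\end{theorem}

\begin{proof}
The first claim restates Theorem \ref{family}(i). For the second, $S^{2N}$ is a coalgebra map because $\De S=\beta(S\otimes S)\De$ and $\beta^{2N}=1$. So $S^{2N}=1$ if and only if $pS^{2N}(w)=0$ for all words of length at least 2. By Proposition \ref{antipode}, $pS^{2N}(w)=c(\bd)[w]$, where the scalar $c(\bd)$ depends only on $\bd$ modulo $N$. If all products with a given multiset of residues vanish, so do those with any larger multiset. Among the multisets of size at least 2 having an ordering with $c\ne0$, only finitely many are minimal, by Dickson's lemma.
\end{proof}

Call a sequence $\bd$ of length $n\ge2$, or a word with these degrees, \emph{resonant} if
\begin{itemize}
\item $\ze^{e(\bd)}=(-1)^{n-1}$, and
\item the graph on $\{1,\dots,n\}$ joining $i\ne j$ when $\ze^{d_id_j}\neq1$ is connected.
\end{itemize}

\begin{theorem}\label{res}
If $[w]=0$ for every resonant word, then $V$ is $\ze$-admissible. If $V$ is $\ze$-admissible, then $[w]=0$ for every resonant word of length at most $3$.
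\end{theorem}

\begin{proof}
The second claim follows from \eqref{small}. In length 3, order the letters so that $\ze^{d_1d_3}\ne1$; the numerator is then $1-\ze^{-d_1d_3}\ne0$ at $q=\ze$.

For the first, call $\bd$ \emph{clear} if no sequence of sums of the $d_i$ over pairwise disjoint nonempty sets of indices is resonant. By hypothesis, a word with $[w]\ne0$ has a clear degree sequence. So it is enough to show that $g(\bd)$ has no pole at $\ze$ when $\bd$ is clear. We use induction on the length $n$, the case $n=1$ being trivial.

If $\ze^{e(\bd)}\ne(-1)^{n-1}$, the claim follows from \eqref{grec}. Otherwise the graph is disconnected. Then $\{1,\dots,n\}$ splits into nonempty sets $P_1,P_2$, with $\ze^{d_id_j}=1$ for $i\in P_1$ and $j\in P_2$. Replace $V$ by the positive part $U_\bd$ of
\[
k[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2),\qquad|x_i|=d_i .
\]
A word in monomials with nonzero product has a clear degree sequence. So by induction $G_q$ has no pole at $\ze$ on $\A_{<n}$.

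Let $\B$ be the span of the words in the letters $x_i$, a Hopf subalgebra of $(\A,\sh_\ze,\De)$. For $s=1,2$, let $\B_s$ be the span of the words using only the $x_i$ with $i\in P_s$. A word in $\B_s$ of length at least $n$ repeats a letter, so $G_q$ vanishes on it. Thus $G_q$ has no pole at $\ze$ on $\B_s$. Define $\phi_s:\B\to k\oplus V$ to be $\ep+G_\ze$ on $\B_s$ and zero on the other words. These other words span an ideal, so $\phi_s$ is an algebra map. The convolution $\phi$ of $\phi_1$ and $\phi_2$ is also an algebra map, because $V$ is commutative and $\beta$ is the ordinary flip on $\B_2\otimes\B_1$.

The map $f=\phi-\ep$ preserves degree and fixes each $x_i$. By the proof of Lemma \ref{lift}, $\hat f:(\B,\sh_\ze,\De)\to(\A,*_\ze,\De)$ is a map of algebras and coalgebras, so it commutes with the antipodes. The word $w=x_1\cdots x_n$ satisfies $\theta w=\ze^{2e(\bd)}w=w$. Hence $S^2$ fixes $\hat f(w)\in w+\A_{<n}$. By Lemma \ref{key}(iii), $G_q(w)=g(\bd)[w]$ has no pole at $\ze$. Since $[w]\ne0$ in $U_\bd$, this completes the induction.
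\end{proof}

The converse of the first claim fails in general (Example \ref{qsym}), but it holds for small orders.

\begin{corollary}
For $2\le N\le5$, the algebra $V$ is $\ze$-admissible if and only if the following products vanish, where congruences are modulo $N$.
\begin{itemize}
\item $N=2$: the products $[a,b]$ with $|a|$ and $|b|$ odd.
\item $N=3$: the products $[abc]$ with $|a|\equiv|b|\equiv|c|\not\equiv0$.
\item $N=4$: the products $[a,b]$ with $|a|$ odd and $|b|\equiv2$.
\item $N=5$: the products $[abc]$ with $|a|\equiv|b|\not\equiv0$ and $|c|\equiv2|a|$.
\end{itemize}
\end{corollary}

\begin{proof}
The listed words are resonant of length at most 3, so the conditions are necessary. Assume them, and suppose $w$ is resonant of length $n$ with $[w]\ne0$. By connectedness no degree is divisible by $N$. This is already a contradiction for $N=2$.

For $N=4$, a degree congruent to 2 would have an odd neighbor in the graph, so all degrees are odd. Then $n\ge3$, since two odd degrees are not resonant. Two of the degrees are congruent, and the product of these two letters has degree congruent to 2. Its product with a third letter is zero, a contradiction.

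For $N=3$ or $5$, the length $n$ is odd, because $-1$ is not a power of $\ze$. If $n=3$, the inverses of the degrees sum to zero modulo $N$, which gives exactly the listed residues. So $n\ge5$. For $N=3$, three degrees are then congruent, and $[w]=0$. For $N=5$, two are congruent, and after scaling the residues we may take them to be $1,1$. Choose three further residues. No subset of these has sum 2, which leaves $(1,4,4)$ and $(3,3,3)$. In the first case, grouping the three 1's gives $(4,4,3)$. In the second we have $(3,3,1)$. Both have the form $(d,d,2d)$, so again $[w]=0$.
\end{proof}

\section{Examples}

\begin{example}
Suppose $m\si=m$ and $\theta$ is semisimple. For the trivial weighting, $[\Omega_tw]=(\ell(w))_t!\,[w]$. Hence $H_1(w)=[w]/\ell(w)!$, and $\exp$ is given by Hoffman's formula. The ordinary flip recovers \cite[Theorem 3.3]{Ho}. A noncommutative instance is the group algebra of a finite nonabelian group with $\si(a\otimes b)=aba^{-1}\otimes a$ on group elements; here $\theta$ permutes a finite basis of each $V^{\otimes n}$. If $\si^2=1$, the condition $m\si=m$ is also necessary for an isomorphism, since $m=H_1(1+\si)$ on $V\otimes V$.
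\end{example}

\begin{example}\label{qsym}
Let $V$ have basis $z_1,z_2,\dots$, with $|z_i|=i$ and $[z_i,z_j]=z_{i+j}$. Then $(\A,*_q)$ is the algebra of quantum quasi-symmetric functions \cite{TU}. By Theorem \ref{family}, it is isomorphic over $\Lambda$ to the $q$-shuffle Hopf algebra. The word with $n$ letters $z_1$ is sent by $G_q$ to $z_n/(n)_q!$, so $\Lambda$ cannot be made smaller. At every root of unity other than 1, the antipode has infinite order, and by Theorem \ref{dual} the two graded algebras are not isomorphic.

Now set $z_i=0$ for $i>4$, as in \cite[Example 3]{Ho}, and let $\ze$ have order 12. The words with nonzero product have $e(w)\in\{1,2,3,4\}$ in length 2, and $e(w)\in\{3,5\}$ in length 3. By \eqref{grec} they give no pole at $\ze$. Nor does $g(1,1,1,1)=1/(4)_q!$. So $V$ is $\ze$-admissible, although $z_1z_1z_1z_1$ is resonant and has product $z_4\ne0$.
\end{example}

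\begin{example}
When the conditions of Theorem \ref{main} hold, $[x]=H_1(\Omega x)$ for all $x\in\A^+$. So $V$ satisfies the relations $\ker\Omega$ that define its Nichols algebra. For the flip these relations say that $V$ is commutative, and one might expect them to be sufficient in general. They are not, even in Hoffman's setting.

Let $\ze$ have order 9, and let $V=U_{(3,6,1)}$, with generators $x,y,z$ of degrees $3,6,1$. The word $xyz$ has $e=27$ and is resonant. Its product is nonzero, so by Theorem \ref{res} there is no isomorphism.

To see that $\ker\Omega$ has zero product, it is enough to consider words in monomials with no common variable. For two such monomials $a,b$, the number $\ze^{|a||b|}$ is a cube root of unity. So on the span of $ab$ and $ba$, the kernel of $1+\si$ is zero or is spanned by $ab-ba$.

It remains to consider the six permutations of $xyz$. Since $\ze^{|x||y|}=1$, the entry of $\Omega$ for two of them depends only on which side of $z$ the letters $x$ and $y$ lie in each. The resulting $4\times4$ matrix is
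\[
\begin{pmatrix}1&\ze^3\\ \ze^3&1\end{pmatrix}\otimes\begin{pmatrix}1&\ze^6\\ \ze^6&1\end{pmatrix},
\]
which is invertible. The kernel is therefore spanned by $xyz-yxz$ and $zxy-zyx$, and both have product zero.
\end{example}

\begin{thebibliography}{99}
\bibitem{AM} M. Aguiar and S. Mahajan, \emph{Bimonoids for Hyperplane Arrangements}, Cambridge University Press, 2020.
\bibitem{BS} M. Bo\.zejko and R. Speicher, Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces, \emph{Math. Ann.} 300 (1994), 97--120.
\bibitem{DKKT} G. Duchamp, A. Klyachko, D. Krob and J.-Y. Thibon, Noncommutative symmetric functions III: deformations of Cauchy and convolution algebras, \emph{Discrete Math. Theor. Comput. Sci.} 1 (1997), 159--216.
\bibitem{FP} L. Foissy and F. Patras, Commutative $B_\infty$-algebras are shuffle algebras, arXiv:2401.13317.
\bibitem{FPT} L. Foissy, F. Patras and J.-Y. Thibon, Deformations of shuffles and quasi-shuffles, \emph{Ann. Inst. Fourier} 66 (2016), 209--237.
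\bibitem{Ho} M. E. Hoffman, Quasi-shuffle products, \emph{J. Algebraic Combin.} 11 (2000), 49--68.
\bibitem{HI} M. E. Hoffman and K. Ihara, Quasi-shuffle products revisited, \emph{J. Algebra} 481 (2017), 293--326.
\bibitem{JR} R.-Q. Jian and M. Rosso, Braided cofree Hopf algebras and quantum multi-brace algebras, \emph{J. Reine Angew. Math.} 667 (2012), 193--220.
\bibitem{JRZ} R.-Q. Jian, M. Rosso and J. Zhang, Quantum quasi-shuffle algebras, \emph{Lett. Math. Phys.} 92 (2010), 1--16.
\bibitem{KL} J. Koizumi and Y. Liu, Magnitude homology of real hyperplane arrangements, arXiv:2604.03718.
\bibitem{K} N. J. Kuhn, Split Hopf algebras, quasi-shuffle algebras, and the cohomology of $\Omega\Sigma X$, \emph{Adv. Math.} 369 (2020), 107183.
\bibitem{MS} S. Meljanac and D. Svrtan, Determinants and inversion of Gram matrices in Fock representation of $\{q_{kl}\}$-canonical commutation relations and applications to hyperplane arrangements and quantum groups, arXiv:math-ph/0304040.
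\bibitem{MM} J. W. Milnor and J. C. Moore, On the structure of Hopf algebras, \emph{Ann. of Math.} 81 (1965), 211--264.
\bibitem{NR} K. Newman and D. E. Radford, The cofree irreducible Hopf algebra on an algebra, \emph{Amer. J. Math.} 101 (1979), 1025--1045.
\bibitem{R} M. Rosso, Quantum groups and quantum shuffles, \emph{Invent. Math.} 133 (1998), 399--416.
\bibitem{T} M. Takeuchi, Survey of braided Hopf algebras, \emph{Contemp. Math.} 267 (2000), 301--323.
\bibitem{TU} J.-Y. Thibon and B.-C.-V. Ung, Quantum quasi-symmetric functions and Hecke algebras, \emph{J. Phys. A} 29 (1996), 7337--7348.
\bibitem{Z} S. Zemel, The antipodes of $q$-quasi-symmetric functions and non-commutative quasi-symmetric functions, arXiv:2607.07870.
\end{thebibliography}
\end{document}
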